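\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\eqnobysec
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand\Pf{\mathop{\mathrm{Pf}}\nolimits}
\newcommand\rk{\mathop{\mathrm{rank}}\nolimits}
\newcommand\sh[1]{\mathbb{T}_{#1}}
\newcommand\HH{\mathcal{H}}
\newcommand\XX{\mathcal{X}}
\newcommand\hf{{\textstyle\frac{1}{2}}}

\title[N-soliton solutions of the (2+2)-dimensional Toda lattice]
{Classification of the N-soliton solutions of the (2+2)-dimensional
Toda lattice.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all sets of wave vectors for which the Hirota N-soliton formula
solves the $(2+2)$-dimensional Toda lattice on an arbitrary constant
background. There are three families: two are attached to elliptic curves,
and the third consists of products of KdV-type tau-functions. The three- and
four-soliton conditions imply all the others, whereas the three-soliton ones
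alone do not.
\end{abstract}

\section{Introduction.}

The subject of this paper is a complete description of the Hirota N-soliton
solutions of the $(2+2)$-dimensional Toda lattice.

The Toda chain \cite{T67} and its $(2+1)$-dimensional version \cite{M79}
admit a nonlinear superposition of any number of solitons, with no
restriction other than the dispersion relation. In four dimensions one cannot
expect this. Equations of this dimension are usually only conditionally
integrable \cite{DGRW86}: their known multisoliton solutions also satisfy some
additional equations. This leaves open the question of which solitons can be
superposed if nothing is imposed in advance.

We answer this question for the equation
\begin{equation}
  \frac{\partial^{2} u}{\partial x \partial y}
  =
  e^{\Delta_{1} u} - e^{\Delta_{2} u},
  \qquad
  u = u(x,y,n_{1},n_{2}).
\label{eq:Toda}
\end{equation}
Here $\Delta_{i} = \sh{i} - 2 + \sh{i}^{-1}$ and $\sh{i}$ is the shift
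$n_{i} \to n_{i}+1$. Its bilinear form is one of the two lowest equations of
the Pfaff--Toda hierarchy of Willox and Takasaki \cite{W05,T09}, which are
also related to the lattices studied in \cite{SND04,HLNY05,GN05}. In these
works it is accompanied by a second equation or by a linear problem.
Vekslerchik \cite{V18} considered \eref{eq:Toda} by itself and derived a
family of particular solutions, $\det|\mathsf{1}+\mathsf{A}\bar{\mathsf{A}}|$,
from a Cauchy matrix ansatz.

The general theory of the Hirota conditions \cite{H71,NZ86,H87} does not
settle the problem. Its recent form, due to Shi \cite{S26}, says that for an
irreducible polynomial symbol the three-soliton condition, \emph{if it holds
on the whole dispersion variety}, implies all the higher ones. For
\eref{eq:Toda} this condition holds only on a hypersurface.

We show that the three-soliton condition for \eref{eq:Toda} factorizes into
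two $3 \times 3$ determinants, and then obtain a necessary and sufficient
condition for the existence of the N-soliton solution for every $N$
(theorem~\ref{th:main}). The solutions of \cite{V18} come from one rational
degeneration of the elliptic curves behind the first of our three families.

\section{Soliton matrices. \label{sec:matrices}}

We fix two nonzero constants $A=\alpha^{2}$ and $B=\beta^{2}$, the background
values of $e^{\Delta_{1}u}$ and $e^{\Delta_{2}u}$, and put
\begin{equation}
  u = (A-B)xy + \hf n_{1}^{2}\ln A + \hf n_{2}^{2}\ln B + \ln\tau .
\label{eq:u}
\end{equation}
All quantities are complex unless stated otherwise. Equation \eref{eq:Toda}
becomes the bilinear equation
\begin{equation}
\fl\qquad
  \mathcal{B}[\tau]
  \equiv
  \tau^{2} \left( A U_{1} - B U_{2} - \partial_{x}\partial_{y}\ln\tau \right)
  = 0,
  \qquad
  U_{i} = \frac{ (\sh{i}\tau)(\sh{i}^{-1}\tau) }{ \tau^{2} } - 1 .
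\label{eq:bi}
\end{equation}
For a vector $k=(p,q,a,b)$ we write $f(k) = px + qy + an_{1} + bn_{2}$ and
\begin{equation}
  \begin{array}{l}
  s = \sinh a, \quad c = \cosh a, \quad t = \sinh b, \quad d = \cosh b,
  \\[1mm]
  g^{\pm} = \sinh(a \pm b), \quad m = st, \quad r = s^{2}/t^{2}.
  \end{array}
\end{equation}
An index of $k$ is inherited by all these symbols. For a finite sum
$\tau = \sum_{k} C_{k} e^{2f(k)}$ one has
\begin{equation}
\fl\qquad
  \mathcal{B}[\tau]
  =
  2 \sum_{k,k'} P(k-k') \, C_{k}C_{k'} \, e^{2f(k+k')},
  \qquad
  P(k) = As^{2} - Bt^{2} - pq .
\label{eq:P}
\end{equation}

Let $\XX$ be the dispersion variety $P(k)=0$. Its part with $p \ne 0$ is dense
and is a connected manifold with coordinates $(p,a,b)$. We call $k \in \XX$ a
\emph{wave} if $(s,t) \ne (0,0)$. For the remaining points $e^{2f(k)}$ is a
function of $x$ only or of $y$ only, and they produce only trivial factors of
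$\tau$. The central role in this paper is played by the two vectors
\begin{equation}
  v^{+}(k) = \left( p g^{-}, \; q g^{+}, \; m \right),
  \qquad
  v^{-}(k) = \left( p g^{+}, \; q g^{-}, \; m \right).
\label{def:v}
\end{equation}
They are nonzero for every wave, because $m=0$ implies $pqg^{+}g^{-} \ne 0$.
The reflection $b \to -b$ preserves $P$ and interchanges $v^{+}$ and $v^{-}$
up to the sign of the last component. Hence every statement below has a mirror
image.

Now take constants $h$ and $\kappa \ne 0$, and $2N$ points
$(z_{j},w_{j}) = (e^{\theta_{j}},e^{\phi_{j}})$ of the curve
\begin{equation}
  \mathcal{E}_{h}: \quad \alpha\cosh\theta - \beta\cosh\phi = h,
\label{def:curve}
\end{equation}
with $w_{i}w_{j} \ne 1$ for $i \ne j$. In the coordinates $(z,w)$ this curve
is irreducible and elliptic if $h \ne \pm\alpha\pm\beta$. Define
\begin{eqnarray}
  \rho_{j} & = & \rho_{j}^{0} \, z_{j}^{n_{1}} w_{j}^{n_{2}}
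  \exp\left[ \kappa (\alpha\sinh\theta_{j} + \beta\sinh\phi_{j}) x \right]
\nonumber\\
  && \times
  \exp\left[ \kappa^{-1} (\alpha\sinh\theta_{j} - \beta\sinh\phi_{j}) y \right]
\label{def:rho}
\end{eqnarray}
with constant $\rho_{j}^{0}$, and the skew-symmetric matrix $\Omega$,
\begin{equation}
  \Omega_{ij}
  =
  \alpha \, \frac{ (z_{i}-z_{j}) \, w_{i}w_{j} }{ w_{i}w_{j}-1 } \,
  \rho_{i}\rho_{j},
  \qquad i \ne j.
\label{def:Omega}
\end{equation}

\begin{proposition} \label{prop:Pf}
For any constant skew-symmetric matrix $\mathsf{C}$, the pfaffian
$\tau = \Pf(\mathsf{C}+\Omega)$ satisfies \eref{eq:bi}.
\end{proposition}
%
A proof is given in \ref{app:Pf}. It is an instance of the Gram pfaffian
technique \cite{H04}. The curve \eref{def:curve} and the potential
$\Omega_{ij}$ appear, with one continuous variable, in the work of Santini,
Nieszporski and Doliwa \cite{SND04}. For our purposes the essential point is
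that the waves entering $\Omega$ can be recognized without reference to the
curve.

\begin{proposition} \label{prop:pairs}
For any two points of $\mathcal{E}_{h}$ one has
$\rho_{i}\rho_{j} = \rho_{i}^{0}\rho_{j}^{0} \, e^{2f(k)}$, where
\begin{equation}
  P(k) = 0,
  \qquad
  \left( -\kappa^{-1}, \, \kappa, \, -2h \right) \cdot v^{+}(k) = 0 .
\label{eq:plane}
\end{equation}
Conversely, every solution of \eref{eq:plane} with $m \ne 0$ arises in this
way.
\end{proposition}

Indeed, write $\theta_{i,j} = a \pm \bar\theta$ and
$\phi_{i,j} = b \pm \bar\phi$. Then \eref{def:rho} gives
\begin{equation}
\fl\qquad
  \kappa^{-1} p = \alpha s \cosh\bar\theta + \beta t \cosh\bar\phi,
  \qquad
  \kappa q = \alpha s \cosh\bar\theta - \beta t \cosh\bar\phi,
\label{eq:pq}
\end{equation}
and both points belong to $\mathcal{E}_{h}$ if and only if
\begin{equation}
\fl\qquad
  \alpha s \sinh\bar\theta = \beta t \sinh\bar\phi,
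  \qquad
  \alpha c \cosh\bar\theta - \beta d \cosh\bar\phi = h .
\label{eq:two}
\end{equation}
From \eref{eq:pq} and $g^{\pm} = sd \pm ct$ we obtain
\begin{equation}
  \begin{array}{l}
  P(k) = Bt^{2}\sinh^{2}\bar\phi - As^{2}\sinh^{2}\bar\theta,
  \\[1mm]
  \kappa q g^{+} - \kappa^{-1} p g^{-}
  = 2m \left( \alpha c \cosh\bar\theta - \beta d \cosh\bar\phi \right).
  \end{array}
\end{equation}
Thus \eref{eq:two} implies \eref{eq:plane}. If $m \ne 0$, one can solve
\eref{eq:pq} for $\bar\theta$ and $\bar\phi$, and then \eref{eq:plane} implies
\eref{eq:two} for a suitable sign of $\bar\phi$.

\section{Hirota conditions. \label{sec:conditions}}

Let $k_{1}, \ldots, k_{N}$ be waves with $P(k_{i}+k_{j}) \ne 0$ for $i \ne j$.
This is exactly what is needed to write down the Hirota expression
\begin{equation}
\fl\qquad
  \tau
  =
  \sum_{I \subset \{1,\ldots,N\}} \;
  \prod_{i,j \in I, \; i<j} K_{ij} \;
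  \prod_{j \in I} \epsilon_{j} e^{2f(k_{j})},
  \qquad
  K_{ij} = - \frac{ P(k_{i}-k_{j}) }{ P(k_{i}+k_{j}) } .
\label{def:tau}
\end{equation}
We call it an \emph{N-soliton solution} if it satisfies \eref{eq:bi} for all
values of the constants $\epsilon_{j}$. Resonances, $K_{ij}=0$, are allowed.

On $\XX$ the addition formulae give
$P(k_{i} \pm k_{j}) = 2(E_{ij} \pm O_{ij})$ with
\begin{equation}
  \begin{array}{l}
  E_{ij} = A s_{i}^{2}s_{j}^{2} - B t_{i}^{2}t_{j}^{2},
  \\[1mm]
  O_{ij} = A s_{i}c_{i}s_{j}c_{j} - B t_{i}d_{i}t_{j}d_{j}
           - \hf \left( p_{i}q_{j} + p_{j}q_{i} \right),
  \end{array}
\label{def:EO}
\end{equation}
so that $K_{ij} = (O_{ij}-E_{ij})/(O_{ij}+E_{ij})$. For arbitrary waves we put
\begin{equation}
  \HH_{I}
  =
  2^{-|I|} \sum_{\sigma \in \{\pm 1\}^{I}}
  P\Bigl( \sum_{j \in I} \sigma_{j}k_{j} \Bigr)
  \prod_{i,j \in I, \; i<j}
  \left( O_{ij} - \sigma_{i}\sigma_{j}E_{ij} \right).
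\label{def:H}
\end{equation}
For disjoint $I$ and $J$, the coefficient of
$\prod_{I}\epsilon_{i} \prod_{J}\epsilon_{j}^{2}$ in $\mathcal{B}[\tau]$ is, by
\eref{eq:P}, a multiple of $\HH_{I}$, and a nonzero multiple if $J$ is empty.
This is the classical criterion \cite{H04}: \eref{def:tau} is an N-soliton
solution if and only if all $\HH_{I}$ vanish. For $|I| \le 2$ they vanish
identically.

We also need the fact that the coefficients in \eref{def:tau} are forced. Let
$\sum_{I} C_{I} \prod_{I} \epsilon_{j}e^{2f(k_{j})}$, with
$C_{\emptyset} = C_{\{j\}} = 1$, solve \eref{eq:bi} for all $\epsilon_{j}$, and
let $P(k_{i} \pm k_{j}) \ne 0$ for $i \ne j$. The coefficient of
$\epsilon_{i}\epsilon_{j}\prod_{J}\epsilon_{l}^{2}$ in \eref{eq:P} yields
\begin{equation}
  C_{J} \, C_{J \cup \{i,j\}} = K_{ij} \, C_{J \cup \{i\}} \, C_{J \cup \{j\}},
\label{eq:forced}
\end{equation}
and by induction the sum coincides with \eref{def:tau}.

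The matrices of section \ref{sec:matrices} lead to a sufficient condition.

\begin{proposition} \label{prop:rank}
If the waves $k_{j}$, $j \in I$, satisfy $\rk\{v^{+}_{j}\} \le 2$ or
$\rk\{v^{-}_{j}\} \le 2$, then $\HH_{I}=0$.
\end{proposition}
%
This is proved in \ref{app:rank}. For three waves the condition is also
necessary. Denote by $D^{\pm}_{ijl}$ the determinant with the rows
$v^{\pm}_{i}$, $v^{\pm}_{j}$, $v^{\pm}_{l}$.

\begin{proposition} \label{prop:three}
For any three waves,
\begin{equation}
  \HH_{123} = \hf \, AB \, D^{+}_{123} \, D^{-}_{123} .
\label{eq:three}
\end{equation}
\end{proposition}
%
The proof can be found in \ref{app:three}.

For $N>3$ different triples may annihilate different factors of
\eref{eq:three}. To deal with this we have to study waves with parallel
vectors $v^{+}$ (or $v^{-}$). The model example is
\begin{equation}
  \begin{array}{ll}
  \displaystyle
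  e^{2a} = \frac{ (\nu+\chi)(\nu+\psi) }{ (\nu-\chi)(\nu-\psi) },
  \quad & \displaystyle
  e^{\pm 2b} = \frac{ (\nu+\chi)(\nu-\psi) }{ (\nu-\chi)(\nu+\psi) },
  \\[4mm] \displaystyle
  p = \frac{ p_{*}\nu }{ \nu^{2}-\chi^{2} },
  & \displaystyle
  q = \frac{ q_{*}\nu }{ \nu^{2}-\psi^{2} },
  \end{array}
\label{def:chain}
\end{equation}
where $\nu \ne 0, \pm\chi, \pm\psi$ varies, while the constants satisfy
$\chi^{2} \ne \psi^{2}$ and
\begin{equation}
  p_{*}q_{*} = A(\chi+\psi)^{2} - B(\chi-\psi)^{2}.
\label{eq:quadric}
\end{equation}
We call this family of waves a \emph{$(\pm)$-chain}. With
$W = (\nu^{2}-\chi^{2})(\nu^{2}-\psi^{2})$, along a $(+)$-chain
\begin{equation}
  \begin{array}{ll}
  s^{2} = (\chi+\psi)^{2}\nu^{2}/W,
  \quad &
  sc = (\chi+\psi)\,\nu\,(\nu^{2}+\chi\psi)/W,
  \\[1mm]
  t^{2} = (\chi-\psi)^{2}\nu^{2}/W,
  &
  td = (\chi-\psi)\,\nu\,(\nu^{2}-\chi\psi)/W .
  \end{array}
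\label{eq:chain-st}
\end{equation}
Hence $P(k)=0$, the ratio $r$ is constant, and
\begin{equation}
\fl\qquad
  \frac{v^{+}}{m}
  = \frac{ (2\psi p_{*}, \; 2\chi q_{*}, \; \chi^{2}-\psi^{2}) }
         { \chi^{2}-\psi^{2} },
  \qquad
  \frac{v^{-}}{m}
  = \frac{ (2\chi p_{*}\vartheta, \; 2\psi q_{*}/\vartheta, \;
            \chi^{2}-\psi^{2}) }
         { \chi^{2}-\psi^{2} },
\label{eq:chain-v}
\end{equation}
where $\vartheta = (\nu^{2}-\psi^{2})/(\nu^{2}-\chi^{2})$. For two waves of one
chain, \eref{def:EO} becomes
\begin{equation}
\fl\qquad
  O_{ij} \pm E_{ij}
  = \Theta \, \frac{ \nu_{i}\nu_{j} (\nu_{i} \pm \nu_{j})^{2} }{ 2W_{i}W_{j} },
  \qquad
  \Theta = A(\chi+\psi)^{4} - B(\chi-\psi)^{4} .
\label{eq:chain-EO}
\end{equation}
So, if $\Theta \ne 0$, they interact like the KdV solitons,
$K_{ij} = (\nu_{i}-\nu_{j})^{2}/(\nu_{i}+\nu_{j})^{2}$.

The last two facts that we need are proved in \ref{app:four}.

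\begin{proposition} \label{prop:r}
Let $k_{1}$, $k_{2}$ be waves with $v^{+}_{1} \parallel v^{+}_{2}$ and
$P(k_{1}+k_{2}) \ne 0$. Then either $m_{1}=m_{2}=0$ and
$v^{-}_{1} \parallel v^{-}_{2}$, or $m_{1}m_{2} \ne 0$ and $r_{1}=r_{2}$.
\end{proposition}

\begin{proposition} \label{prop:four}
Let four waves satisfy $v^{+}_{1} \parallel v^{+}_{2}$,
$v^{-}_{3} \parallel v^{-}_{4}$, $P(k_{1}+k_{2})P(k_{3}+k_{4}) \ne 0$ and
$D^{-}_{123}D^{+}_{134} \ne 0$. Then
\begin{equation}
\fl\qquad
  \HH_{1234}^{2}
  =
  \left( O_{12}^{2}-E_{12}^{2} \right)
  \left( O_{34}^{2}-E_{34}^{2} \right)
  \left( \hf \, AB \, E_{24} \, D^{-}_{123} \, D^{+}_{134} \right)^{2},
\label{eq:four}
\end{equation}
and the first two factors on the right are nonzero.
\end{proposition}

\section{N-soliton solutions. \label{sec:solitons}}

These propositions combine into the following classification.

\begin{theorem} \label{th:main}
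Let $AB \ne 0$ and let $k_{1}, \ldots, k_{N}$ be waves with
$P(k_{i}+k_{j}) \ne 0$ for $i \ne j$. Formulae \eref{eq:u} and \eref{def:tau}
give an N-soliton solution of the $(2+2)$-dimensional Toda lattice if and only
if at least one of the following holds:
\begin{itemize}
\item[(i)] $\rk\{ v^{+}_{1}, \ldots, v^{+}_{N} \} \le 2$;
\item[(ii)] $\rk\{ v^{-}_{1}, \ldots, v^{-}_{N} \} \le 2$;
\item[(iii)] there is a partition $\{1,\ldots,N\} = I_{+} \cup I_{-}$ such that
the vectors $v^{+}_{i}$, $i \in I_{+}$, are parallel, the vectors $v^{-}_{j}$,
$j \in I_{-}$, are parallel, and
\begin{equation}
\fl\qquad\qquad
  A \sinh^{2}a_{i} \, \sinh^{2}a_{j} = B \sinh^{2}b_{i} \, \sinh^{2}b_{j},
  \qquad i \in I_{+}, \; j \in I_{-}.
\label{eq:cross}
\end{equation}
\end{itemize}
In case (iii), $\tau$ is the product of the tau-functions of $I_{+}$ and
$I_{-}$. Moreover, the conditions $\HH_{I}=0$ with $|I|=3$ and $|I|=4$ imply
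all the others, while those with $|I|=3$ alone do not.
\end{theorem}

\noindent\textit{Proof.}
Conditions (i) and (ii) are sufficient by proposition \ref{prop:rank}. From
now on we assume that both ranks are equal to $3$.

We begin with a remark on any partition with the two parallelism properties
of (iii). Both parts are nonempty. The vectors $v^{-}_{j}$, $j \in I_{-}$, span
a line, so there are two elements of $I_{+}$, say $1$ and $2$, with
$D^{-}_{12j} \ne 0$ for all $j \in I_{-}$. In the same way there are
$3,4 \in I_{-}$ with $D^{+}_{i34} \ne 0$ for all $i \in I_{+}$. By proposition
\ref{prop:r} and its mirror image, no $m_{j}$ vanishes, and $r_{j}$ takes a
single value $r_{+}$ on $I_{+}$ and a single value $r_{-}$ on $I_{-}$.
Therefore
\begin{equation}
  E_{ij} = t_{i}^{2}t_{j}^{2} \left( A r_{+}r_{-} - B \right),
  \qquad i \in I_{+}, \; j \in I_{-},
\end{equation}
and \eref{eq:cross} is equivalent to $E_{24}=0$, or to $Ar_{+}r_{-}=B$.

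Suppose that $\HH_{I}=0$ for $|I|=3,4$. By proposition \ref{prop:three}, no
three indices label linearly independent vectors in both systems
$\{v^{+}_{j}\}$ and $\{v^{-}_{j}\}$. The matroid intersection theorem of
Edmonds \cite{E70} states that the largest size of a set of indices that is
independent in both systems equals the minimum, over all partitions, of
\begin{equation}
  \rk\{ v^{+}_{i} : i \in I_{+} \} + \rk\{ v^{-}_{j} : j \in I_{-} \}.
\end{equation}
So this sum is at most $2$ for some partition. Neither part is empty, since
both total ranks are $3$, and none of the vectors is zero. Hence both terms
are equal to $1$, and the above remark applies. Proposition \ref{prop:four}
turns $\HH_{1234}=0$ into $E_{24}=0$, which proves (iii).

Conversely, let (iii) hold. Then $K_{ij}=1$ for $i \in I_{+}$, $j \in I_{-}$,
so that $\tau = \tau_{+}\tau_{-}$, and each factor is a solution by proposition
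\ref{prop:rank}. Since $1+U_{i}$ is multiplicative in $\tau$, the product of
two solutions $\tau'$ and $\tau''$ of \eref{eq:bi} is a solution if and only if
\begin{equation}
  A \, U_{1}[\tau'] \, U_{1}[\tau''] = B \, U_{2}[\tau'] \, U_{2}[\tau''].
\label{eq:product}
\end{equation}
Take $j \in I_{-}$. The set $I_{+} \cup \{j\}$ satisfies (i), so
\eref{eq:product} holds for $\tau'=\tau_{+}$ and $\tau'' = 1+e^{2f(k_{j})}$.
For the latter function $U_{1} = r_{-}U_{2} \not\equiv 0$, whence
$U_{1}[\tau_{+}] = r_{+}U_{2}[\tau_{+}]$. Likewise
$U_{1}[\tau_{-}] = r_{-}U_{2}[\tau_{-}]$. As $Ar_{+}r_{-}=B$, the pair
$\tau_{+}$, $\tau_{-}$ satisfies \eref{eq:product}.

Finally, take two generic waves from a generic $(+)$-chain and two from a
generic $(-)$-chain. Every triple contains two waves of one chain, so all
three-soliton conditions hold. However, $\HH_{1234} \ne 0$ by
\eref{eq:Hlimit}. Here $P(k_{i}+k_{j}) \ne 0$ within a chain by
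\eref{eq:chain-EO}, and between the chains because one can rescale
$(p_{*},q_{*}) \to (\gamma p_{*},q_{*}/\gamma)$ in one of them.
\hfill$\square$

\subsection{Real nonsingular case.}

For $m \ne 0$ write $v^{+}/m = (X,Y,1)$, that is,
\begin{equation}
\fl\qquad
  X = p \, (\coth b - \coth a),
  \qquad
  Y = q \, (\coth b + \coth a).
\label{def:XY}
\end{equation}
The dispersion relation gives
\begin{equation}
  XY = (Ar-B)(1-1/r),
\label{eq:XY}
\end{equation}
and the same is true for the components of $v^{-}/m$. Condition (i) says that
the points $(X_{j},Y_{j})$ are \emph{collinear}. A line depends on two
parameters, and each wave adds two more: its position on the line and the
parameter $\nu$ along the chain over that point. Thus, for $N \ge 2$, the
families (i) and (ii) depend on $2N+2$ parameters, not counting the
$\epsilon_{j}$. The first two waves are arbitrary.

The same number of real parameters is available for real solutions without
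singularities. Let $A,B>0$. On the interval $r > \max(1,B/A)$ the right-hand
side of \eref{eq:XY} increases from $0$ to $\infty$. So over each point of the
quadrant $X,Y>0$ there is a real $(+)$-chain with $\chi-\psi=1$,
$\chi+\psi=\sqrt{r}$ and $\Theta>0$, which depends continuously on the point.
Fix a point and distinct numbers $\nu_{j}>\chi$, and take the waves with these
$\nu_{j}$ over any $N$ collinear points close enough to it. Then each $K_{ij}$
is close to $(\nu_{i}-\nu_{j})^{2}/(\nu_{i}+\nu_{j})^{2}>0$, and $\tau>0$
everywhere if $\epsilon_{j}>0$. The line $\kappa Y - X/\kappa = 2h$ meets the
quadrant for all real $h$ and $\kappa \ne 0$. Hence every real curve
\eref{def:curve} carries such solutions, on every positive background,
including the zero one, $A=B=1$.

The family (iii) is not contained in the other two when $N \ge 4$. Take a
$(+)$-chain and a $(-)$-chain, generic subject to $Ar_{+}r_{-}=B$, and at least
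two generic waves from each. By \eref{eq:XY} all the points $(X_{j},Y_{j})$ lie
on one hyperbola, and by \eref{eq:chain-v} at least three of them are
distinct. So (i) fails, and (ii) fails for the same reason. For real chains
and $\nu_{j} > \max(|\chi|,|\psi|)$, $\epsilon_{j}>0$, these solutions are also
real and nonsingular.

\subsection{Rational case.}

To recover the solutions of \cite{V18}, put
\begin{equation}
  \alpha = \beta^{-1} = \frac{\lambda+\mu}{\lambda-\mu},
  \qquad
  h = \alpha-\beta,
  \qquad
  \kappa = 1 .
\end{equation}
The curve is now rational: $z = H_{\lambda}/H_{\mu}$ and
$w = H_{\lambda}H_{\mu}$, where $H_{\zeta} = (M-\zeta)/(M+\zeta)$. The identity
$H_{\lambda}H_{\mu}-1 = \alpha(H_{\lambda}-H_{\mu})$ turns the coefficients of
$x$ and $y$ in \eref{def:rho} into $H_{\lambda}-H_{\lambda}^{-1}$ and
$H_{\mu}-H_{\mu}^{-1}$. After constant factors are absorbed into the
$\rho_{j}$, one has
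$\Omega_{ij} = \rho_{i}\rho_{j}(M_{i}-M_{j})/(M_{i}+M_{j})$.

Let $M_{N+l} = -\bar{M}_{l}$, and let the only nonzero entries of
$\tilde{\mathsf{C}} = -\mathsf{C}^{-1}$ above the diagonal be
$\tilde{\mathsf{C}}_{j,N+l} = 1/(\bar{M}_{l}^{2}-M_{j}^{2})$, $j,l \le N$. We
use the expansion in principal subpfaffians,
$\Pf(\mathsf{C}+\Omega)
 = \Pf\mathsf{C} \sum_{I} \Pf\tilde{\mathsf{C}}_{I} \Pf\Omega_{I}$.
For generic parameters the formulae of Cauchy and Schur give
\begin{equation}
\fl\qquad
  \frac{ \Pf(\mathsf{C}+\Omega) }{ \Pf\mathsf{C} }
  =
  \sum_{|J|=|J'|} (-1)^{|J|}
  \left( \det\left| \frac{1}{M_{j}-\bar{M}_{l}} \right|_{j \in J, \, l \in J'}
  \right)^{2}
  \prod_{j \in J}\rho_{j} \prod_{l \in J'}\rho_{N+l} .
\end{equation}
This is the Cauchy--Binet expansion of the determinant
$\det|\mathsf{1}+\mathsf{A}\bar{\mathsf{A}}|$ of \cite{V18}. Its $N^{2}$
elementary waves $\rho_{j}\rho_{N+l}$ all lie over the single line
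$Y-X = 2(\alpha-\beta)$, while theorem \ref{th:main} allows an arbitrary line.

\subsection{General sums of exponentials.}

One may ask whether waves that violate the conditions of theorem \ref{th:main}
could be superposed by a formula more general than \eref{def:tau}. In the
absence of resonances no finite sum can do this.

\begin{proposition} \label{prop:finite}
Let $k_{1},\ldots,k_{N}$ be waves such that $P(\sum l_{j}k_{j}) \ne 0$ for all
$l \in \mathbb{Z}^{N}$ with $\sum |l_{j}| \ge 2$. If a nonzero finite sum
$\sum_{l} C_{l} \exp\bigl( 2\sum_{j} l_{j}f(k_{j}) \bigr)$ solves \eref{eq:bi},
then, up to a constant and an exponential factor, it is the expression
\eref{def:tau} for a subset of the waves that satisfies (i), (ii) or (iii).
\end{proposition}
%
The proof is given in \ref{app:finite}. The hypothesis holds for almost all
points of $\XX^{N}$: none of the countably many functions involved vanishes
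identically, as one sees by setting all but one or two of the $k_{j}$ to zero.

\section{Discussion.}

Formula \eref{eq:three} shows that \eref{eq:Toda} is not integrable in the
sense of Hirota. The obstruction is proportional to $AB$, so it disappears
when one of the exponentials is dropped and \eref{eq:Toda} becomes the
$(2+1)$-dimensional lattice.

For $A=B=\kappa=1$ and $h=0$, the second relation in \eref{eq:plane} is the
dispersion relation of the second equation of the Pfaff--Toda hierarchy
\cite{T09}. Theorem \ref{th:main} therefore says that a constraint of this
kind, or its mirror image, is forced by \eref{eq:Toda} itself, with the
products (iii) as the only exception.

Pfaffian solitons attached to an elliptic curve are known for the
Landau--Lifshitz equation \cite{DJKM83} and for a coupled KP system
\cite{FN22}, and an elliptic curve governs the dispersionless limit of the
Pfaff--Toda hierarchy \cite{T09}. In our case the curve is not a parameter of
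the equation. It is not a parameter of the background either, in contrast to
the solutions on elliptic backgrounds \cite{SF26}. It is selected by the first
two solitons.

We have not considered pairs of waves with $P(k_{i}+k_{j})=0$, for which
\eref{def:tau} is undefined, nor the rational and quasiperiodic solutions.
Their classification remains open.

\appendix

\section{Proof of proposition \ref{prop:Pf}. \label{app:Pf}}

Subtracting the equations \eref{def:curve} for two points, we get
\begin{equation}
  \alpha (z_{i}-z_{j}) \left( 1 - z_{i}^{-1}z_{j}^{-1} \right)
  =
  \beta (w_{i}-w_{j}) \left( 1 - w_{i}^{-1}w_{j}^{-1} \right).
\end{equation}
Together with \eref{def:Omega}, this gives
\begin{equation}
  \begin{array}{l}
  ( 1 - z_{i}^{-1}z_{j}^{-1} ) \, \Omega_{ij}
  = \beta (w_{i}-w_{j}) \rho_{i}\rho_{j},
  \\[1mm]
  ( 1 - w_{i}^{-1}w_{j}^{-1} ) \, \Omega_{ij}
  = \alpha (z_{i}-z_{j}) \rho_{i}\rho_{j}.
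  \end{array}
\end{equation}
Let $|0\rangle$, $|1\rangle$, $|2\rangle$, $|3\rangle$ be the columns with the
entries $\rho_{j}$, $z_{j}\rho_{j}$, $w_{j}\rho_{j}$, $z_{j}w_{j}\rho_{j}$. Let
$\langle i|$ be their transposes and
$[ij] = |i\rangle\langle j| - |j\rangle\langle i|$. Using
$\sinh\theta_{i}+\sinh\theta_{j} = \hf(z_{i}+z_{j})(1-z_{i}^{-1}z_{j}^{-1})$
and the same formula for $\phi$, we find
\begin{equation}
  \begin{array}{ll}
  \sh{1}\Omega = \Omega + \beta \, [31],
  \qquad &
  \sh{1}^{-1}\Omega = \Omega - \beta \, [20],
  \\[1mm]
  \sh{2}\Omega = \Omega + \alpha \, [32],
  &
  \sh{2}^{-1}\Omega = \Omega - \alpha \, [10],
  \\[1mm]
  \partial_{x}\Omega = \kappa\alpha\beta \, [30],
  &
  \partial_{y}\Omega = \kappa^{-1}\alpha\beta \, [21].
  \end{array}
\label{eq:shifts}
\end{equation}
The first relation in \eref{eq:plane} means that
\begin{equation}
  \partial_{x}\partial_{y}\Omega = A\Delta_{1}\Omega - B\Delta_{2}\Omega .
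\label{eq:linear}
\end{equation}

Since $\mathcal{B}[\tau]$ is a polynomial in $\mathsf{C}$, we may assume that
$\mathsf{F} = \mathsf{C}+\Omega$ is invertible at the point considered. Put
$G_{ij} = \hf \, \mathrm{tr}\,(\mathsf{F}^{-1}[ij])
        = \langle j| \mathsf{F}^{-1} |i\rangle$.
As $[ij]$ has rank at most two,
$\Pf(\mathsf{F}+\gamma[ij]) = (1+\gamma G_{ij}) \Pf\mathsf{F}$. Hence
\begin{equation}
  \begin{array}{l}
  U_{1} = \beta (G_{31}-G_{20}) - B \, G_{31}G_{20},
  \\[1mm]
  U_{2} = \alpha (G_{32}-G_{10}) - A \, G_{32}G_{10}.
  \end{array}
\end{equation}
On the other hand, by \eref{eq:shifts} and \eref{eq:linear},
\begin{eqnarray}
\fl\qquad
  \partial_{x}\partial_{y}\ln\tau
  =
  \hf \, \mathrm{tr}\left( \mathsf{F}^{-1}\partial_{x}\partial_{y}\Omega \right)
  - \hf \, \mathrm{tr}\left( \mathsf{F}^{-1}\partial_{x}\Omega \;
                          \mathsf{F}^{-1}\partial_{y}\Omega \right)
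\nonumber\\
\fl\qquad\qquad
  =
  A\beta (G_{31}-G_{20}) - B\alpha (G_{32}-G_{10})
  - AB \left( G_{31}G_{20} - G_{32}G_{10} \right),
\end{eqnarray}
which is $AU_{1}-BU_{2}$.

\section{Proof of proposition \ref{prop:rank}. \label{app:rank}}

It suffices to consider $v^{+}$ and $I=\{1,\ldots,N\}$.

\textit{Step 1.}
Let $h \ne \pm\alpha\pm\beta$. Take $2N$ points of $\mathcal{E}_{h}$ and let
$k_{j}$ correspond to the points $2j-1$ and $2j$ as in proposition
\ref{prop:pairs}. Then $\HH_{I}$ and $P(k_{i} \pm k_{j})$ are regular functions
on the irreducible variety $\mathcal{E}_{h}^{2N}$.

The function $P(k_{i}+k_{j})$ is not identically zero. Indeed, when the four
points coincide and have $\theta=0$, it equals $-4B\sinh^{4}\phi$, where
$\cosh\phi = (\alpha-h)/\beta \ne \pm 1$. Neither is $P(k_{i}-k_{j})$
identically zero, since the involution $(\theta,\phi) \to (-\theta,-\phi)$ of
two points reverses the sign of their $k$. So for generic points
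$P(k_{i} \pm k_{j}) \ne 0$, $w_{i}w_{j} \ne 1$ and $z_{i} \ne z_{j}$ for
$i \ne j$.

Let $\mathsf{C}$ be block diagonal with $\mathsf{C}_{2j-1,2j}=1$. Then
$\Pf(\mathsf{C}+\Omega)$ is the sum of the principal subpfaffians of $\Omega$
over all unions of the pairs $\{2j-1,2j\}$. It has the form
$\sum_{J} C_{J} \prod_{J} \epsilon_{j}e^{2f(k_{j})}$ with
$C_{\emptyset}=C_{\{j\}}=1$, where $\epsilon_{j}$ is a nonzero multiple of the
free constant $\rho^{0}_{2j-1}\rho^{0}_{2j}$. By proposition \ref{prop:Pf} and
\eref{eq:forced} it is an N-soliton solution. Thus $\HH_{I}=0$ at generic
points, and hence on the whole of $\mathcal{E}_{h}^{2N}$.

\textit{Step 2.}
The nonzero multiples of $(-\kappa^{-1},\kappa,-2h)$ with
$h \ne \pm\alpha\pm\beta$ form an open dense set
$\mathcal{L} \subset \mathbb{C}^{3}$. By step 1 and proposition
\ref{prop:pairs}, $\HH_{I}=0$ whenever all $m_{j} \ne 0$ and all
$\ell \cdot v^{+}_{j}=0$ for some $\ell \in \mathcal{L}$.

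\textit{Step 3.}
Now let $\ell \ne 0$ be any vector with $\ell \cdot v^{+}_{j}=0$ for all $j$.
In the coordinates $(p,a,b)$ the three components of $v^{+}$ have degrees $1$,
$-1$ and $0$ in $p$. Hence the zeros of $m \, (\ell \cdot v^{+})$ form a nowhere
dense analytic subset of $\XX$. Choose holomorphic arcs $k_{j}(\zeta)$ in $\XX$
with $k_{j}(0)=k_{j}$ that avoid this subset for small $\zeta \ne 0$.

Let $\ell' \in \mathcal{L}$ tend to $\ell$ with $\ell' \cdot v^{+}_{j} \ne 0$,
which is possible because $v^{+}_{j} \ne 0$. By the Hurwitz theorem,
$\ell' \cdot v^{+}(k_{j}(\zeta))$ has a zero $\zeta_{j} \to 0$, and
$\zeta_{j} \ne 0$. Step 2 applies to the waves $k_{j}(\zeta_{j})$, and in the
limit we obtain $\HH_{I}=0$.

\section{Proof of proposition \ref{prop:three}. \label{app:three}}

In this appendix $\sum'$ is the sum over the cyclic permutations $(i,j,l)$ of
$(1,2,3)$. The third difference of $\sinh^{2}a$ at $a=0$ with the steps
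$a_{1}$, $a_{2}$, $a_{3}$ is $4s_{1}s_{2}s_{3}\sinh(a_{1}+a_{2}+a_{3})$, and that
of $pq$ is zero. Therefore
\begin{equation}
\fl\qquad
  P(\sigma_{1}k_{1}+\sigma_{2}k_{2}+\sigma_{3}k_{3})
  =
  4R + {\sum}' \left[ 2E_{ij} + \sigma_{i}\sigma_{j} (2O_{ij}+4R_{l}) \right],
\end{equation}
where
\begin{equation}
\fl\qquad
  R = A s_{1}^{2}s_{2}^{2}s_{3}^{2} - B t_{1}^{2}t_{2}^{2}t_{3}^{2},
  \qquad
  R_{l} = A s_{l}^{2} \, s_{i}c_{i}s_{j}c_{j} - B t_{l}^{2} \, t_{i}d_{i}t_{j}d_{j}.
\end{equation}
Averaging over the signs in \eref{def:H} gives
\begin{eqnarray}
\fl\qquad
  \HH_{123}
  =
  2 {\sum}' E_{il}E_{jl} \left( O_{ij}^{2}-E_{ij}^{2} \right)
  + 4R \left( O_{12}O_{13}O_{23} - E_{12}E_{13}E_{23} \right)
\nonumber\\
  + \, 4 {\sum}' R_{l} \left( O_{ij}E_{il}E_{jl} - E_{ij}O_{il}O_{jl} \right).
\end{eqnarray}

Substitute $q_{3} = (As_{3}^{2}-Bt_{3}^{2})/p_{3}$. After multiplication by
$p_{3}^{2}$, both sides of \eref{eq:three} are polynomials in $p_{3}$ of degree
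at most four. The leading coefficient on the left is
\begin{equation}
\fl\qquad
  \hf E_{12} \left( E_{13}q_{2}^{2} + E_{23}q_{1}^{2} \right)
  + q_{1}q_{2} \left( R \, O_{12} - R_{3}E_{12} \right)
  =
  As_{3}^{2} F - Bt_{3}^{2} \tilde{F},
\end{equation}
where
\begin{equation}
\fl\qquad
  F = \hf E_{12} \left( s_{1}^{2}q_{2}^{2} + s_{2}^{2}q_{1}^{2} \right)
      + q_{1}q_{2}s_{1}s_{2} \left( s_{1}s_{2}O_{12} - c_{1}c_{2}E_{12} \right)
\end{equation}
and $\tilde{F}$ is obtained by the exchange $(A,a) \leftrightarrow (-B,b)$.
When $p_{j}q_{j} = As_{j}^{2}-Bt_{j}^{2}$ is inserted into $F$, the terms
containing $A$ cancel. The remaining ones are
\begin{eqnarray}
\fl\qquad
  \frac{2F}{B}
  =
  m_{1}^{2}q_{2}^{2} (s_{2}^{2}-t_{2}^{2})
  + m_{2}^{2}q_{1}^{2} (s_{1}^{2}-t_{1}^{2})
  - 2m_{1}m_{2}q_{1}q_{2} ( s_{1}d_{1}s_{2}d_{2} - c_{1}t_{1}c_{2}t_{2} )
\nonumber\\
  = \mathcal{M}^{+}\mathcal{M}^{-},
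  \qquad
  \mathcal{M}^{\pm} = q_{1}g^{\pm}_{1}m_{2} - q_{2}g^{\pm}_{2}m_{1},
\end{eqnarray}
because $g^{\pm} = sd \pm ct$ and $g^{+}g^{-} = s^{2}-t^{2}$. The exchange
reverses the sign of $\mathcal{M}^{-}$, so
$\tilde{F} = \hf A \mathcal{M}^{+}\mathcal{M}^{-}$. The leading coefficient is
thus $\hf AB \, g^{+}_{3}g^{-}_{3}\mathcal{M}^{+}\mathcal{M}^{-}$. It agrees with
the right-hand side of \eref{eq:three}, since the coefficient of $p_{3}$ in
$D^{\pm}_{123}$ is $g^{\mp}_{3}\mathcal{M}^{\pm}$.

By proposition \ref{prop:rank}, each nonzero root of the right-hand side is a
root of the left-hand side. For $p_{1}=q_{1}=0$, $m_{1} \ne 0$ and generic
$k_{2}$, $a_{3}$, $b_{3}$ these roots are given by
\begin{equation}
  p_{3}^{2}
  =
  \left( As_{3}^{2}-Bt_{3}^{2} \right) \frac{p_{2}}{q_{2}}
  \left( \frac{ g^{-}_{2}g^{+}_{3} }{ g^{+}_{2}g^{-}_{3} } \right)^{\pm 1}.
\end{equation}
They are four distinct nonzero numbers, and remain so for nearby data. Hence
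\eref{eq:three} holds on a nonempty open subset of $\XX^{3}$, and by analytic
continuation everywhere.

\section{Proof of propositions \ref{prop:r} and \ref{prop:four}.
\label{app:four}}

We write $\xi=\coth a$ and $\eta=\coth b$, so that $\eta^{2}-1 = r(\xi^{2}-1)$.

\textit{Step 1: proposition \ref{prop:r}.}
If $v^{+}_{1} \parallel v^{+}_{2}$, then $m_{1}$ and $m_{2}$ vanish or not
simultaneously. If $m=0$, then $g^{+} = \pm g^{-}$ and $v^{-} = \pm v^{+}$,
which gives the first alternative.

Otherwise the two waves have the same $X$ and $Y$. Suppose that
$r_{1} \ne r_{2}$, with $r_{2} \ne 1$, say. Then \eref{eq:XY} gives
$Ar_{1}r_{2}=B$, that is, $E_{12}=0$. By \eref{def:XY},
\begin{equation}
\fl\qquad
  p_{1}q_{2}+p_{2}q_{1}
  =
  p_{1}q_{1} \left(
    \frac{\eta_{1}+\xi_{1}}{\eta_{2}+\xi_{2}}
    + \frac{\eta_{1}-\xi_{1}}{\eta_{2}-\xi_{2}} \right)
  =
  2Bt_{1}^{2}t_{2}^{2} \left( \xi_{1}\xi_{2}-\eta_{1}\eta_{2} \right),
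\end{equation}
where we used $p_{1}q_{1} = Bt_{1}^{2}(1/r_{2}-1)$ and
$\eta_{2}^{2}-\xi_{2}^{2} = (1-1/r_{2})/t_{2}^{2}$. Substitution into
\eref{def:EO} yields $O_{12}=0$. Thus $P(k_{1}+k_{2})=0$, a contradiction.

\textit{Step 2: factorization for two chains.}
Let $k_{1}$, $k_{2}$ belong to a $(+)$-chain with $v^{+}/m=(X,Y,1)$. Let
$k_{3}$, $k_{4}$ belong to a $(-)$-chain with $v^{-}/m=(X',Y',1)$, whose
parameters we mark by primes. In this step and the next we prove
\eref{eq:four} for all such quadruples. The quadric \eref{eq:quadric} is
irreducible, so by continuity we may assume that $XY$, $X'Y'$, $XY-X'Y'$,
$\Theta$ and $\Theta'$ are nonzero. In particular, $\chi\psi\chi'\psi' \ne 0$ and
$Arr' \ne B$. We count degrees and zeros, in the spirit of \cite{H71}.

Put $\omega_{j} = \nu_{j}^{2}/W_{j}$ and $\zeta_{j}=\nu_{j}^{2}$. By
\eref{def:chain} and \eref{eq:chain-st}, the quotient $E_{1j}/\omega_{1}$ does
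not depend on $\nu_{1}$, and $O_{1j}/\omega_{1}$ is a linear combination of
$\nu_{1}$ and $\nu_{1}^{-1}$. Also, $W_{1}P(\sum\sigma_{j}k_{j})$ is a polynomial
in $\nu_{1}$ of degree at most four. So $W_{1}\HH_{1234}/\omega_{1}^{3}$
contains only the powers from $\nu_{1}^{-3}$ to $\nu_{1}^{7}$. It is odd,
because $\nu_{1} \to -\nu_{1}$ reverses the signs of $k_{1}$ and of $\HH_{1234}$.

As $\nu_{1} \to 0$ or $\infty$, we have $e^{2a_{1}},e^{2b_{1}} \to 1$ and
$p_{1},q_{1} \to 0$. The coefficients of $\nu_{1}^{\pm 1}$ in
$(O_{1j}-\sigma_{1}\sigma_{j}E_{1j})/\omega_{1}$ do not depend on $\sigma$.
Hence the coefficients of $\nu_{1}^{-3}$ and $\nu_{1}^{7}$ are multiples of
$\HH_{234}$, which is zero by proposition \ref{prop:rank}. The same reasoning
applies to every $\nu_{j}$, and therefore
\begin{equation}
  \Phi = \HH_{1234} \prod_{j=1}^{4} \nu_{j}W_{j} \, \omega_{j}^{-3}
\end{equation}
is a polynomial of degree at most three in each $\zeta_{j}$. It is symmetric in
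$\zeta_{1}$, $\zeta_{2}$, and it vanishes for $\nu_{1}=\nu_{2}$ by proposition
\ref{prop:rank}. So it is divisible by $(\zeta_{1}-\zeta_{2})^{2}$, and likewise
by $(\zeta_{3}-\zeta_{4})^{2}$.

By \eref{eq:chain-v}, for $j=1,2$ we have
$v^{-}_{j}/m_{j} = (X_{0}\vartheta_{j},Y_{0}/\vartheta_{j},1)$ with constants
$X_{0}Y_{0}=XY$. Hence
\begin{eqnarray}
  \frac{ D^{-}_{123} }{ m_{1}m_{2}m_{3} }
  & = &
  \frac{ \vartheta_{1}-\vartheta_{2} }{ \vartheta_{1}\vartheta_{2} }
  \left[ XY(\vartheta_{1}+\vartheta_{2}) - X'Y_{0}
         - X_{0}Y'\vartheta_{1}\vartheta_{2} \right]
\nonumber\\
  & = &
  \frac{ (\zeta_{1}-\zeta_{2}) \, Q(\zeta_{1},\zeta_{2}) }{ W_{1}W_{2} } .
\end{eqnarray}
Here $Q$ is a symmetric polynomial of degree one in each variable, which is
irreducible because $XY(XY-X'Y') \ne 0$. In the same way $D^{+}_{134}$ defines a
polynomial $Q'(\zeta_{3},\zeta_{4})$. Where $Q$ or $Q'$ vanishes, the four waves
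satisfy the hypothesis of proposition \ref{prop:rank}. Thus $QQ'$ divides
$\Phi$, and the degrees are exhausted:
\begin{equation}
  \Phi = \mathrm{const} \cdot
  (\zeta_{1}-\zeta_{2})^{2} (\zeta_{3}-\zeta_{4})^{2} \, QQ' .
\end{equation}

Put $S_{12} = \Theta\nu_{1}\nu_{2}(\zeta_{1}-\zeta_{2})/(2W_{1}W_{2})$, so that
$S_{12}^{2} = O_{12}^{2}-E_{12}^{2}$, and define $S_{34}$ similarly. Adding
$\mathrm{i}\pi$ to $b_{j}$ changes only the signs of $v^{\pm}_{j}$ and does not
affect \eref{eq:four}, so we may take $m_{j}/\omega_{j}$ constant along each
chain. Our result then reads
\begin{equation}
  \HH_{1234} = \gamma \, S_{12} S_{34} E_{24} D^{-}_{123} D^{+}_{134}
\label{eq:gamma}
\end{equation}
with $\gamma$ independent of the $\nu_{j}$.

\textit{Step 3: the constant $\gamma$.}
Let $(\nu_{1},\nu_{2},\nu_{3},\nu_{4}) \to (\chi,\psi,\psi',\chi')$. Then
$t_{j}^{2} \to \infty$, $\xi_{j} \to 1$ and $\eta_{j} \to \delta_{j}$, where
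$\delta = (1,-1,1,-1)$. Let $\hat{p}_{j}$, $\hat{q}_{j}$ be the limits of
$p_{j}/t_{j}^{2}$, $q_{j}/t_{j}^{2}$. From \eref{def:chain}--\eref{eq:chain-st},
$\hat{q}_{1}=\hat{p}_{2}=\hat{p}_{3}=\hat{q}_{4}=0$ and
\begin{equation}
\fl\qquad
  \hat{p}_{1}\hat{q}_{2} = -4L,
  \qquad
  \hat{q}_{3}\hat{p}_{4} = -4L',
  \qquad
  L = \frac{ r(Ar-B) }{ r-1 },
\end{equation}
with $L'$ defined in the same way by $r'$. Note that $Ar^{2}+L = r(B+L)$.

The quotient $P(\sum\sigma_{j}k_{j})/\prod t_{j}^{2}$ tends to $64A(rr')^{2}$ for
$\sigma=\pm(1,1,1,1)$, to $-64B$ for $\sigma=\pm\delta$, and to zero otherwise.
The limits of $(O_{ij}-\sigma_{i}\sigma_{j}E_{ij})/(t_{i}^{2}t_{j}^{2})$ are
\begin{equation}
\fl\quad
  \begin{array}{c|ccccc}
  \pm\sigma & 12 & 34 & 14,\;23 & 13 & 24
  \\ \hline
  (1,1,1,1) & 2(B+L) & 2(B+L') & 2B &
  -\hf\hat{p}_{1}\hat{q}_{3} & -\hf\hat{q}_{2}\hat{p}_{4}
  \\[1mm]
  \delta & 2r(B+L) & 2r'(B+L') & 2Arr' &
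  -\hf\hat{p}_{1}\hat{q}_{3} & -\hf\hat{q}_{2}\hat{p}_{4}
  \end{array}
\end{equation}
Consequently,
\begin{equation}
\fl\qquad
  \frac{ \HH_{1234} }{ \prod t_{j}^{8} } \to 2^{9} AB \, Z,
  \qquad
  Z = (rr')^{2} LL' (B+L)(B+L') (B-Arr').
\label{eq:Hlimit}
\end{equation}
Here $Z \ne 0$, since $B+L = (Ar^{2}-B)/(r-1)$ is a nonzero multiple of
$\Theta$.

On the right-hand side of \eref{eq:gamma} we have
$m_{j} = \pm\sqrt{r_{j}} \, t_{j}^{2}$,
$E_{24} = (Arr'-B) t_{2}^{2}t_{4}^{2}$ and
\begin{equation}
\fl\qquad
  S_{12} \sim \pm 2\sqrt{r} \, (B+L) \, t_{1}^{2}t_{2}^{2},
  \qquad
  D^{-}_{123} \sim 16 L \, m_{1}m_{2}m_{3} \, t_{1}^{2}t_{2}^{2},
\end{equation}
with similar formulae, up to sign, for $S_{34}$ and $D^{+}_{134}$. The product
is asymptotic to $\pm 2^{10} Z \prod t_{j}^{8}$. Hence $\gamma = \pm\hf AB$,
which proves \eref{eq:four} for two chains.

\textit{Step 4: reduction to chains.}
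Under the hypotheses of proposition \ref{prop:four}, the vectors $v^{-}_{1}$
and $v^{-}_{2}$ are not parallel. By proposition \ref{prop:r}, the waves $k_{1}$
and $k_{2}$ have $m \ne 0$ and common values of $r$, $X$ and $Y$. There are
three cases.

(a) $r \ne 1$. Choose $\chi-\psi=1$, $\chi+\psi=\sqrt{r}$. Then
$(\chi+\psi)^{2}\xi_{j}^{2} - (\chi-\psi)^{2}\eta_{j}^{2} = 4\chi\psi \ne 0$.
Define $2\nu_{j} = (\chi+\psi)\xi_{j} + (\chi-\psi)\eta_{j}$. This gives
\begin{equation}
  \xi_{j} = \frac{ \nu_{j}^{2}+\chi\psi }{ (\chi+\psi)\nu_{j} },
  \qquad
  \eta_{j} = \frac{ \nu_{j}^{2}-\chi\psi }{ (\chi-\psi)\nu_{j} },
\end{equation}
which is the first line of \eref{def:chain}. The second line follows from
\eref{def:XY}, and \eref{eq:quadric} from $P(k_{j})=0$. So both waves belong to
one $(+)$-chain.

(b) $r=1$ and $(X,Y) \ne (0,0)$. Now $\eta_{j}=\pm\xi_{j}$. If $X \ne 0$, then
$\eta_{j}=-\xi_{j} \ne 0$, and both waves belong to the $(+)$-chain with
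$\chi=0$, $\psi=1$, $p_{*}=-X/2$, where $\nu_{j}=\xi_{j}$. If $Y \ne 0$, the same
holds with $\chi=1$, $\psi=0$, $q_{*}=Y/2$.

In cases (a) and (b) we have $\nu_{1} \ne \nu_{2}$ and $O_{12}+E_{12} \ne 0$, so
\eref{eq:chain-EO} shows that $O_{12}^{2} \ne E_{12}^{2}$.

(c) $r=1$ and $X=Y=0$. If $A \ne B$, then $p_{j}q_{j} \ne 0$, so
$\xi_{j}=\eta_{j}=0$ and both $v^{-}_{j}$ are parallel to $(0,0,1)$, which is
excluded. Thus $A=B$ and $p_{j}q_{j}=0$. With $b$ taken modulo $\mathrm{i}\pi$,
each wave has the form $(p,0,a,a)$ or $(0,q,a,-a)$. Two waves of the same form
have $P(k_{1}+k_{2})=0$. Hence, up to their order,
\begin{equation}
  k_{1} = (p_{1},0,a_{1},a_{1}),
  \qquad
  k_{2} = (0,q_{2},a_{2},-a_{2}).
\label{eq:exceptional}
\end{equation}
Here $E_{12}=0$, so again $O_{12}^{2} \ne E_{12}^{2}$.

A generic pair \eref{eq:exceptional} is a limit of pairs from chains for the
background $(A+\varepsilon,B)$ as $\varepsilon \to 0$. Namely, put
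$\Lambda = -4A - p_{1}q_{2}/(s_{1}c_{1}s_{2}c_{2})$, take
\begin{equation}
\fl\qquad
  \chi=1, \quad
  \psi=\frac{\varepsilon}{\Lambda}, \quad
  p_{*}=\frac{p_{1}}{s_{1}c_{1}}, \quad
  \nu_{1}=\coth a_{1}, \quad
  \nu_{2}=\psi\tanh a_{2},
\end{equation}
and find $q_{*}$ from \eref{eq:quadric}. Then $p_{*}q_{*}/\psi \to 4A+\Lambda$,
and the waves \eref{def:chain} tend to \eref{eq:exceptional}.

The mirror images of (a)--(c) describe $k_{3}$ and $k_{4}$. A pair that already
lies in a chain can be deformed continuously with $\varepsilon$ by changing
$p_{*}$ and $q_{*}$. Both sides of \eref{eq:four} are continuous in $A$ and in
the waves. The identity therefore extends from two chains to the quadruples
containing one or two generic pairs of type (c), and then to all such pairs.

\section{Proof of proposition \ref{prop:finite}. \label{app:finite}}

Write $k_{l} = \sum l_{j}k_{j}$. Different $l$ give different exponentials,
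since otherwise $P(2k_{l}-2k_{l'})=0$ for some $l \ne l'$. So the exponentials
are linearly independent, and \eref{eq:P} splits into the relations
\begin{equation}
  \sum_{l+l'=n} P(k_{l}-k_{l'}) \, C_{l}C_{l'} = 0,
  \qquad n \in \mathbb{Z}^{N}.
\label{eq:split}
\end{equation}
They are preserved by the substitution
$C_{l} \to C_{l}\prod\epsilon_{j}^{l_{j}}$.

Consider an edge of the convex hull of the support of $C$. Let
$l^{0},l^{1},\ldots$ be the consecutive points of the support on this edge,
starting from a vertex. For $n=l^{0}+l^{1}$, relation \eref{eq:split} gives
$P(k_{l^{1}}-k_{l^{0}})=0$, so $\pm(l^{1}-l^{0})$ is a coordinate unit vector. If
there were a third point $l^{2}$, then $n=l^{0}+l^{2}$ could be decomposed only
as $l^{0}+l^{2}$ and possibly as $l^{1}+l^{1}$. As $P(0)=0$, we would get
$P(k_{l^{2}}-k_{l^{0}})=0$, contrary to the hypothesis.

Thus all edges are unit segments parallel to the axes. The cone of the hull at
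each vertex is then an orthant in a fixed coordinate subspace. The hull is the
intersection of these cones, so it is a unit cube. After division by the term
at its lowest vertex, the sum is of degree one in each of the exponentials that
it contains. By \eref{eq:forced} it has the form \eref{def:tau}, and it is a
solution for all $\epsilon_{j}$. It remains to apply theorem \ref{th:main}.

\section*{References}

\begin{thebibliography}{99}

\bibitem{T67}
Toda M 1967 Vibration of a chain with nonlinear interaction
\textit{J. Phys. Soc. Japan} \textbf{22} 431

\bibitem{M79}
Mikhailov A V 1979 Integrability of a two-dimensional generalization of the
Toda chain \textit{JETP Lett.} \textbf{30} 414

\bibitem{DGRW86}
Dorizzi B, Grammaticos B, Ramani A and Winternitz P 1986 Are all the equations
of the Kadomtsev--Petviashvili hierarchy integrable?
\textit{J. Math. Phys.} \textbf{27} 2848

\bibitem{W05}
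Willox R 2005 On a generalized Tzitzeica equation
\textit{Glasgow Math. J.} \textbf{47A} 221

\bibitem{T09}
Takasaki K 2009 Auxiliary linear problem, difference Fay identities and
dispersionless limit of Pfaff--Toda hierarchy \textit{SIGMA} \textbf{5} 109
(arXiv:0908.3569)

\bibitem{SND04}
Santini P M, Nieszporski M and Doliwa A 2004 Integrable generalization of the
Toda law to the square lattice \textit{Phys. Rev. E} \textbf{70} 056615
(arXiv:nlin/0409050)

\bibitem{HLNY05}
Hu X-B, Li C-X, Nimmo J J C and Yu G-F 2005 An integrable symmetric
(2+1)-dimensional Lotka--Volterra equation and a family of its solutions
\textit{J. Phys. A: Math. Gen.} \textbf{38} 195

\bibitem{GN05}
Gilson C R and Nimmo J J C 2005 The relation between a 2D Lotka--Volterra
equation and a 2D Toda lattice
\textit{J. Nonlinear Math. Phys.} \textbf{12} (suppl. 2) 169

\bibitem{V18}
Vekslerchik V E 2018 Solitons of the (2+2)-dimensional Toda lattice
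arXiv:1812.03695

\bibitem{H71}
Hirota R 1971 Exact solution of the Korteweg--de Vries equation for multiple
collisions of solitons \textit{Phys. Rev. Lett.} \textbf{27} 1192

\bibitem{NZ86}
Newell A C and Zeng Y 1986 The Hirota conditions
\textit{J. Math. Phys.} \textbf{27} 2016

\bibitem{H87}
Hietarinta J 1987 A search for bilinear equations passing Hirota's
three-soliton condition. I. KdV-type bilinear equations
\textit{J. Math. Phys.} \textbf{28} 1732

\bibitem{S26}
Shi Z 2026 From the three-soliton condition to the $N$-soliton conditions for
irreducible symbols and selected reducible families arXiv:2612.20393

\bibitem{H04}
Hirota R 2004 \textit{The Direct Method in Soliton Theory}
(Cambridge: Cambridge University Press)

\bibitem{E70}
Edmonds J 1970 Submodular functions, matroids, and certain polyhedra
\textit{Combinatorial Structures and Their Applications}
(New York: Gordon and Breach) pp 69--87

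\bibitem{DJKM83}
Date E, Jimbo M, Kashiwara M and Miwa T 1983 Landau--Lifshitz equation:
solitons, quasi-periodic solutions and infinite-dimensional Lie algebras
\textit{J. Phys. A: Math. Gen.} \textbf{16} 221

\bibitem{FN22}
Fu W and Nijhoff F W 2022 On a coupled Kadomtsev--Petviashvili system
associated with an elliptic curve arXiv:2202.07588

\bibitem{SF26}
Shi C and Feng B-F 2026 Elliptic analogues of KP and BKP hierarchies and their
tau functions arXiv:2611.26354

\end{thebibliography}

\end{document}
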